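\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\opS}{{\bf S}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[$L^p$-estimates on weighted homogeneous varieties]
{$\dbar$-integration on weighted homogeneous varieties:\\
$L^p$-estimates and the exact range of solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the integral formula of Ruppenthal and Zeron solves the
$\dbar$-equation for compactly supported $(0,q)$-forms of class $L^p$,
$1\leq p\leq\infty$, on every weighted homogeneous variety of pure dimension
$d$, with arbitrary singularities. The solution satisfies an $L^p$-estimate
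with an explicit gain or loss at the origin, governed by the ratio of the
largest to the smallest weight. For $q<d$ the exponent is optimal when
$p\leq2$ or $p=\infty$, and for $q=1$ we find the optimal exponent for all
$p$. Solutions in $L^p$ exist on all such varieties if and only if $q=d$,
or $q=1$ and $p=\infty$, or $q=1$, $d=2$ and $p\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

On the regular part of a singular variety, the equation
$\dbar\lambda=\omega$ cannot in general be solved in $L^p$, not even locally.
One may hope that the obstructions disappear when $\omega$ has compact
support. Ruppenthal and Zeron \cite{RZ1,RZ2} studied this question by
integrating along the orbits of a $\cc^*$-action. The main theorem of
\cite{RZ2} gives an explicit solution on any weighted homogeneous variety,
for bounded $\omega$ and without estimates. For cones, that is, when all the
weights are equal, they also admit $L^p$-forms and prove $L^p$-estimates.
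The last section of \cite{RZ2} proposes to treat general weights by pulling
back to a cone, and leaves the problem open.

We extend both results to $L^p$-forms and arbitrary weights, and we determine
for which dimensions, degrees and exponents the $L^p$-theorem for cones
remains true on all weighted homogeneous varieties.

\begin{definition}
Let $\beta\in\zz^n$ have positive entries, and put
$\varphi_u(z)=(u^{\beta_1}z_1,\dots,u^{\beta_n}z_n)$. An algebraic subvariety
$\Sigma\subset\cc^n$ is \textbf{weighted homogeneous} with respect to $\beta$
if it is invariant under all $\varphi_u$, $u\in\cc^*$; equivalently, if it is
cut out by weighted homogeneous polynomials. We write
$$a=\min_j\beta_j,\qquad b=\max_j\beta_j,\qquad
\rho(z)=\max_j|z_j|^{1/\beta_j}.$$
\end{definition}

Let $\Sigma^*$ be the regular part of $\Sigma\setminus\{0\}$ and
$\Sigma_R=\Sigma^*\cap\{\rho<R\}$. Unless otherwise stated, pointwise norms,
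the volume element $dV$ and $L^p$-norms refer to the metric $g$ induced by
$\cc^n$. The operator $\dbar$ is taken in the sense of distributions on
$\Sigma^*$, and \emph{compact support} means compact support in $\Sigma$.
Let $E=\sum_j\beta_jz_j\,\partial/\partial z_j$, and let $\iota$ be
contraction with $\overline E$. For $\sigma\in\zz$ put
\begin{equation}\label{S}
\opS^\sigma\omega=\frac1\pi\int_{\cc}\varphi_u^*(\iota\omega)\,
\frac{u^\sigma\,dV_\cc(u)}{\overline u\,(1-u)}.
\end{equation}
This is the operator of \cite[Theorem 2]{RZ2} written without coordinates,
with the sign convention of \cite{RZ1}. Given $1\leq q\leq d$ and
$1\leq p\leq\infty$, we use the following exponents, where $x_+=\max(x,0)$:
\begin{align*}
A&=a\big(\tfrac{2d}p-q\big)
 +(b-a)\max\big\{\tfrac{2d}p-q,\tfrac{2(d-q)}p\big\},\\
B&=a\big(\tfrac{2d}p-q+1\big)-(b-a)(q-1)\big(1-\tfrac2p\big)_+,\\
\kappa&=\max\big\{\tfrac{2d}p-q,\tfrac{2(d-q)}p\big\}
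 +(q-1)\big(1-\tfrac2p\big)_+.
\end{align*}
For $q<d$, define $A_*$ and $\kappa_*$ by replacing $2(d-q)/p$ with
$2(d-q-1)/p$ in $A$ and $\kappa$. Thus
$$A-B=\kappa(b-a)-a,\qquad A_*-B=\kappa_*(b-a)-a.$$
We have $0\leq\kappa_*\leq\kappa\leq\kappa_*+2/p$, and $\kappa_*=\kappa$ if
$p\leq2$ or $p=\infty$.

\begin{theorem}[\textbf{Main}]\label{main}
Let $\Sigma$ be weighted homogeneous of pure dimension $d$, let
$1\leq q\leq d$ and $1\leq p\leq\infty$, and let
$\omega\in L^p_{0,q}(\Sigma^*)$ vanish outside $\Sigma_R$. For every integer
$\sigma\geq\lfloor A\rfloor$, the integral \eqref{S} converges absolutely
almost everywhere, and $\dbar\opS^\sigma\omega=\omega$ on $\Sigma^*$ if
$\dbar\omega=0$. For $\sigma=\lfloor A\rfloor$ and every
$\delta>\kappa(b-a)-a$,
\begin{equation}\label{est}
\|\rho^\delta\opS^\sigma\omega\|_{L^p(\Sigma_R)}
\leq C\,\|\omega\|_{L^p(\Sigma^*)}.
\end{equation}
The constant depends on $\beta,d,q,p,\delta,R$, but not on $\Sigma$.
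\end{theorem}

For $p=\infty$ we have $A=-qa$, so that all the operators of
\cite[Theorem 2]{RZ2} are included. The unweighted $L^p$-estimate holds
whenever $\kappa(b-a)<a$. This covers all cones. For $p=2$ the condition
reads $(d-q)b<(d-q+1)a$, and for $p=\infty$ it reads $(q-1)b<qa$.
In the lowest and the highest degree, other solutions can do better.

\begin{theorem}[\textbf{Degrees $1$ and $d$}]\label{extreme}
Let $\Sigma$ and $\omega$ be as in Theorem~\ref{main}, with $\dbar\omega=0$.
\begin{enumerate}
\item If $q=d$, then $\omega=\dbar\lambda$ on $\Sigma_R$ for some
$\lambda\in L^p_{0,d-1}(\Sigma_R)$.
\item If $q=1<d$ and $\delta>\kappa_*(b-a)-a$, then $\omega=\dbar\lambda$ on
$\Sigma_R$ for some $\lambda$ with $\rho^\delta\lambda\in L^p(\Sigma_R)$.
\end{enumerate}
\end{theorem}

The next theorem shows that the dependence on $b/a$ is unavoidable, whatever
the method of solution.

\begin{theorem}[\textbf{Optimality}]\label{sharp}
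Let $1\leq q<d$, $1\leq p\leq\infty$, $\Lambda>1$ and
$\tau<\kappa_*(\Lambda-1)-1$. There exist a weighted homogeneous variety
$\Sigma$ of pure dimension $d$ with $b/a\leq\Lambda$, and a $\dbar$-closed
form $\omega\in L^p_{0,q}(\Sigma^*)$ with compact support, such that for no
$R>0$ does $\dbar\lambda=\omega$ have a solution on $\Sigma_R$ with
$\rho^{\tau a}\lambda\in L^p_{0,q-1}(\Sigma_R)$.
\end{theorem}

Hence Theorem~\ref{extreme}(2) is optimal for every $p$, and
Theorem~\ref{main} is optimal for every $q<d$ if $p\leq2$ or $p=\infty$.
In particular, for $2\leq q<d$ the critical ratio for the existence of bounded
solutions is $b/a=q/(q-1)$. We do not treat the limiting exponents. In the
range $2\leq q<d$, $2<p<\infty$, we only locate the optimal coefficient
between $\kappa_*$ and $\kappa$. This gap does not affect the answer to the
problem raised in \cite{RZ2}.

\begin{corollary}\label{class}
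Let $1\leq q\leq d$ and $1\leq p\leq\infty$. The following are equivalent.
\begin{enumerate}
\item On every weighted homogeneous variety of pure dimension $d$, every
$\dbar$-closed form in $L^p_{0,q}$ with compact support has a
$\dbar$-primitive in $L^p_{0,q-1}(\Sigma_R)$ for every $R$.
\item Either $q=d$; or $q=1$ and $p=\infty$; or $q=1$, $d=2$ and $p\geq4$.
\end{enumerate}
\end{corollary}

Indeed, for $q<d$ the cases listed are exactly those with $\kappa_*=0$. They
are covered by Theorem~\ref{extreme}, as is $q=d$. If $\kappa_*>0$, apply
Theorem~\ref{sharp} with $\tau=0$ and $\Lambda$ large. The $L^p$-theorem of
\cite{RZ2} is quoted in the introduction of \cite{LR} for all weighted
homogeneous varieties; the corollary shows that it does not hold in that
generality.

Most other results on this subject restrict either the singularities or the
behaviour of the form near them. For isolated singularities, the
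$L^2$-theory is developed in \cite{OV2,OR}. The case $p=2$ of
Theorem~\ref{extreme}(1) is proved in that setting in \cite{OR}, and we follow
their idea of using a resolution in top degree. There are $L^p$-results for
cones over projective manifolds \cite{Ru1,LR} and for canonical surfaces
\cite{ALRSW}; those of \cite{LR,ALRSW} rest on the Koppelman formulas of
Andersson and Samuelsson \cite{AS}. For arbitrary singularities, one has
estimates weighted by powers of the distance to the whole singular set
\cite{FOV,OV1}, and $L^2$-solutions with compact support for forms which
satisfy a Dirichlet condition along that set \cite{Ru3}. As in \cite{RZ2},
we impose no such condition. Cauchy transforms with monomial weights on a
resolution, which enter Lemma~\ref{res} below, were used earlier in
\cite{Ru1,Ru2}.

Theorems~\ref{main}, \ref{extreme} and \ref{sharp} are proved in
Sections~\ref{s:main}, \ref{s:extreme} and \ref{s:sharp}. Throughout, $p'$ is
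the exponent conjugate to $p$, and $\chi$ is a smooth nondecreasing function
equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\section{Proof of Main Theorem}\label{s:main}

The continuous Hermitian metric $g_0=\sum_j\rho^{-2\beta_j}|dz_j|^2$ is
invariant under every $\varphi_u$, and $\rho\circ\varphi_u=|u|\rho$. We write
$|\cdot|_0$, $dV_0$ and $\|\cdot\|_{p,0}$ for the pointwise norm, the volume
element and the $L^p$-norm which $g_0$ defines on $\Sigma^*$. Notice that
$|E|_0\leq|\beta|$. Since $\varphi_u^*$ preserves bidegrees, Cartan's formula
gives
\begin{equation}\label{cartan}
\overline u\,\frac{\partial}{\partial\overline u}\,\varphi_u^*\alpha
=\varphi_u^*(\dbar\iota\alpha+\iota\dbar\alpha)
\end{equation}
for smooth forms $\alpha$ on $\Sigma^*$, and by duality for currents.

\begin{proposition}\label{inv}
Let $\sigma\in\zz$ and $\sigma<c<\sigma+1$. Let $\omega$ be a $(0,q)$-form on
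$\Sigma^*$, $q\geq1$, with $\|\rho^c\omega\|_{p,0}<\infty$. Then \eqref{S}
converges absolutely almost everywhere, and
$$\|\rho^c\opS^\sigma\omega\|_{p,0}\leq C(\beta,c)\,\|\rho^c\omega\|_{p,0}.$$
If $\dbar\omega=0$, then $\dbar\opS^\sigma\omega=\omega$.
\end{proposition}

\begin{proof}
By invariance,
$\|\rho^c\varphi_u^*\iota\omega\|_{p,0}\leq|\beta|\,|u|^{-c}
\|\rho^c\omega\|_{p,0}$. The function $|u|^{\sigma-c-1}/|1-u|$ is integrable
on $\cc$, so Minkowski's inequality gives the convergence and the estimate.

Let $\dbar\omega=0$ and let $\Psi$ be a test form on $\Sigma^*$. The function
$F(u)=\langle\varphi_u^*\omega,\Psi\rangle$ is smooth on $\cc^*$, and
$|F(u)|\lesssim|u|^{-c}$. By \eqref{cartan},
$\overline u\,\partial F/\partial\overline u=
\langle\dbar\varphi_u^*\iota\omega,\Psi\rangle$.
Apply the Cauchy--Pompeiu formula to $u^\sigma F(u)$ on the annulus
$\varepsilon<|u|<1/\varepsilon$, at the point $1$. The boundary terms are
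$O(\varepsilon^{\sigma+1-c}+\varepsilon^{c-\sigma})$. Letting
$\varepsilon\to0$ and using Fubini's theorem, we obtain
$$\langle\omega,\Psi\rangle=F(1)=\frac1\pi\int_\cc
\frac{\partial F}{\partial\overline u}\,\frac{u^\sigma\,dV_\cc}{1-u}
=\langle\dbar\opS^\sigma\omega,\Psi\rangle.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The linear map $\varphi_R$ preserves $\Sigma$, and $\varphi_R^*$ commutes with
$\opS^\sigma$, so we may take $R=1$. At a point of $\Sigma_1$, choose a
$g_0$-orthonormal basis of the tangent space which is orthogonal for $g$. The
$g$-lengths of its vectors satisfy
\begin{equation}\label{ell}
\rho^a\geq\ell_1\geq\dots\geq\ell_d\geq\rho^b.
\end{equation}
Put $\ell_J=\prod_{j\in J}\ell_j$ and $\ell=\ell_1\cdots\ell_d$. Then
$dV=\ell^2dV_0$, and the dual basis form with multi-index $J$ has $g$-length
$1/\ell_J$. In the quotient $\ell^{2/p}/\ell_J$, the factor $\ell_j$ has
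exponent $2/p-1$ if $j\in J$, and $2/p$ otherwise. Estimating each factor by
\eqref{ell}, we find
$$\ell^{2/p}/\ell_J\geq\rho^A\quad\hbox{if }|J|=q,\qquad
\ell^{2/p}/\ell_J\leq\rho^B\quad\hbox{if }|J|=q-1.$$
The first inequality gives $\|\rho^c\omega\|_{p,0}\leq\|\omega\|_{L^p}$ for
every $c\geq A$. Hence Proposition~\ref{inv} applies for every
$\sigma\geq\lfloor A\rfloor$. If $\sigma=\lfloor A\rfloor$ and $\delta>A-B$,
choose $c$ with $A<c<\min(\sigma+1,\delta+B)$. The second inequality gives
$$\|\rho^\delta\opS^\sigma\omega\|_{L^p(\Sigma_1)}
\leq\|\rho^c\opS^\sigma\omega\|_{p,0}
\leq C\|\rho^c\omega\|_{p,0}\leq C\|\omega\|_{L^p}.$$
\end{proof}

\section{$L^p$-Estimates in Degrees $1$ and $d$}\label{s:extreme}

We work on one connected component $\Omega$ of $\Sigma^*$ at a time. It is
invariant under the action, and its closure $X$ is an irreducible variety.
Let $|\cdot|_{\log}$ be the pointwise norm of the invariant metric
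$\sum_j|dz_j/z_j|^2$, where the sum runs over the coordinates which do not
vanish identically on $X$. It is defined outside a proper subvariety of $X$.

\begin{lemma}\label{res}
Let $U\subset\Omega$ be nonempty and Zariski open, let $K\subset X$ be
compact, and let $K'$ be a compact neighbourhood of $K$ in $X$. Let
$1\leq r\leq\infty$ and $0<\varepsilon\leq1$. There is a compact set
$K_0\subset U$ such that
$$\|f\|_{L^r(K)}\lesssim
\big\||\dbar f|_{\log}^{1-\varepsilon}|\dbar f|^\varepsilon\big\|_{L^r(K')}
+\|f\|_{L^r(K_0)}$$
for all locally integrable functions $f$ on $U$ with $f,\dbar f\in L^r(K')$.
For $\varepsilon=1$ the same holds for $(d,0)$-forms.
\end{lemma}

\begin{proof}
We begin with the punctured unit disc $D^*$. If $\gamma$ is real and
$|x|^\gamma f\in L^r(D^*)$, then
\begin{equation}\label{disc}
\big\||x|^\gamma f\big\|_{L^r(D^*)}\lesssim
\big\||x|^{\gamma+1-\varepsilon}\partial f/\partial\overline x
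\big\|_{L^r(D^*)}+\|f\|_{L^r(1/2<|x|<1)}.
\end{equation}
To see this, apply Proposition~\ref{inv} on $\cc$ to $\dbar f$, extended by
zero, with a non-integer $c\in[\gamma+2/r-\varepsilon,\gamma+2/r]$. We get
$f_1$ with $\dbar f_1=\dbar f$ on $D^*$, whose weighted norm is bounded by the
first term on the right. The holomorphic function $f-f_1$ is $x^\nu$ times a
holomorphic function on the disc, where $\nu$ is the least integer with
$|x|^{\gamma+\nu}\in L^r(D^*)$. By the maximum principle, its weighted norm
is controlled by its norm on the annulus. This proves \eqref{disc}.

By resolution and principalisation \cite{Hi}, there is a proper modification
$\pi:M\to X$, with $M$ smooth, which has the following form in suitable local
coordinates $x$ around each point. Outside $\{x_1\cdots x_d=0\}$ it is a
biholomorphism onto an open subset of $U$; each nonzero $z_j\circ\pi$ is a
unit times a monomial; and the $d\times d$ minors of $d\pi$ generate the
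ideal of a single monomial $x^m$. Cover $\pi^{-1}(K)$ by finitely many such
unit polydiscs inside $\pi^{-1}(K')$, each chart extending past the closure of
its polydisc.

In a chart, the $L^r$-norm of a function $f$ is comparable to the Euclidean
$L^r$-norm of $|x^m|^{2/r}f$. The norm of $f\,dx_1\wedge\dots\wedge dx_d$ is
comparable to that of $|x^m|^{2/r-1}f$. Moreover
$|\partial/\partial x_i|\lesssim1$ and
$|x_i\,\partial/\partial x_i|_{\log}\lesssim1$, so that
$$|x_i|^{1-\varepsilon}|\partial f/\partial\overline{x_i}|\lesssim
|\dbar f|_{\log}^{1-\varepsilon}|\dbar f|^\varepsilon.$$
Now apply \eqref{disc} successively in $x_1,\dots,x_d$, on almost every
coordinate line. The remaining term is the norm of $f$ on a product of annuli,
whose image is relatively compact in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extreme}(1)]
We claim that
\begin{equation}\label{poincare}
\|f\|_{L^{p'}(\Omega)}\lesssim\|\dbar f\|_{L^{p'}(\Omega)}
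\end{equation}
for all $(d,0)$-forms $f$ which vanish outside $\Sigma_R$ and satisfy
$f,\dbar f\in L^{p'}(\Omega)$. Otherwise there are such forms $f_\nu$ of norm
$1$ with $\dbar f_\nu\to0$. By the Bochner--Martinelli formula, a subsequence
converges in $L^{p'}_{\rm loc}(\Omega)$ to a holomorphic form. The limit
vanishes for $\rho>R$, and hence everywhere. Lemma~\ref{res} then gives
$\|f_\nu\|_{L^{p'}}\to0$ along the subsequence, a contradiction.

If $p=\infty$, apply \eqref{poincare} to test forms and use the Hahn--Banach
theorem. If $p<\infty$, let $T$ be the maximal $\dbar$-operator from
$L^p_{0,d-1}$ to $L^p_{0,d}$ on $\Omega\cap\Sigma_R$. It is closed and densely
defined. Its domain contains the restrictions of all test forms on $\Omega$.
Hence a form $f$ in the domain of $T^*$ satisfies $\dbar f=\pm T^*f$ on
$\Omega$, after both forms are extended by zero. By \eqref{poincare}, $T^*$ is
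bounded below, and so $T$ is onto by the closed range theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extreme}(2)]
In view of Theorem~\ref{main} we may assume $2<p<\infty$, and we take $R=1$.
Here $B=2da/p$ and $\delta>A_*-B\geq-a$. Since $|E|\lesssim\rho^a$ on
$\Sigma_1$, both $\rho^{-a}\iota\omega$ and $\rho^\delta\iota\omega$ belong to
$L^p$. For multi-indices $|I|=d$ put $\beta_I=\sum_{i\in I}\beta_i$, and
normalise the norms so that $\sum_I|dz_I|^2=1$ on $\Omega$. Then
$$\varphi_u^*dV=J_{|u|}\,dV,\qquad J_t=\sum_It^{2\beta_I}|dz_I|^2
\geq\min(t^{2da},t^{2db}).$$

\emph{Step 1: Reduction to one Fourier mode.}
A form $\alpha$ has \emph{mode} $k$ if $\varphi_u^*\alpha=u^k\alpha$ for
$|u|=1$. The circle acts by isometries, so the Fourier components of $\omega$
satisfy the same hypotheses as $\omega$. Choose integers
$\sigma_0\leq\lfloor A\rfloor\leq\sigma_1$ with $\sigma_0<\delta+2da/p$ and
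$\sigma_1+1>\delta+2db/p$. Let $\omega'$ be $\omega$ minus its components with
$\sigma_0<-k\leq\sigma_1$.

The kernels of $\opS^\sigma$ and $\opS^{\sigma+1}$ differ by
$u^{\sigma+1}/|u|^2$. For $\sigma_0\leq\sigma<\sigma_1$, this difference
integrates to zero against $\varphi_u^*\iota\omega'$ on each circle $|u|=t$.
In the integral $\opS^{\lfloor A\rfloor}\omega'$ we may therefore use the
exponent $\sigma_1$ for $|u|<1$ and $\sigma_0$ for $|u|>1$. Since
$$\|\rho^\delta\varphi_u^*\iota\omega'\|_{L^p}\lesssim
|u|^{-\delta}\max\big(|u|^{-2da/p},|u|^{-2db/p}\big),$$
we get $\rho^\delta\opS^{\lfloor A\rfloor}\omega'\in L^p$. So we may assume
that $\omega$ has a single mode $k$.

\emph{Step 2: Integration from the two ends of an orbit.}
For $\alpha$ of mode $k$ and $t>0$, formula \eqref{cartan} becomes
\begin{equation}\label{radial}
t\,\frac{\partial}{\partial t}\big(t^{-k}\varphi_t^*\alpha\big)
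=2t^{-k}\varphi_t^*(\dbar\iota\alpha+\iota\dbar\alpha).
\end{equation}
Put $f=\iota\omega$. The function
$\lambda_+=-2\int_1^\infty t^{-k}\varphi_t^*f\,dt/t$ has mode $k$, is in $L^p$
away from the origin, and satisfies $\dbar\lambda_+=\omega$.

Let $m=\frac2p\sum_I\beta_I|dz_I|^2$. Then
$t\,\partial_t\log J_t^{1/p}=m\circ\varphi_t$. This is nondecreasing in $t$,
because $\log J_t$ is convex in $\log t$. Fix $c$ with $-k-\delta<c<a-k$, and
put $\Omega_+=\{m>c\}$ and $\Omega_-=\{m\leq c\}$. We have $J_t^{1/p}\geq t^c$
on $\Omega_+$ for $t\geq1$, and on $\Omega_-$ for $t\leq1$. Thus, for all
functions $F$ and real numbers $\gamma$,
\begin{equation}\label{pm}
\|\rho^\gamma\varphi_t^*F\|_{L^p(\Omega_\pm)}\leq
t^{-\gamma-c}\|\rho^\gamma F\|_{L^p(\Omega)}\qquad\hbox{if }t^{\pm1}\geq1.
\end{equation}
In particular $\rho^\delta\lambda_+\in L^p(\Omega_+)$.

Choose $I_0$ with $\beta_{I_0}$ minimal subject to $dz_{I_0}\not\equiv0$ on
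$\Omega$, and put $m_0=2\beta_{I_0}/p$. Then $m\geq m_0\geq B$. If
$-k-\delta<m_0$, we can take $c<m_0$, so that $\Omega_+=\Omega$ and we are
done. Assume from now on that $-k-\delta\geq m_0$. Then
$$c>m_0\qquad\hbox{and}\qquad k+A_*<0.$$
On compact subsets of $U=\{dz_{I_0}\neq0\}\subset\Omega$ we have
$J_t^{1/p}\gtrsim t^c$ for $t\leq1$. Since $\rho^{-a}f\in L^p$ and $c<a-k$, the
integral $\lambda_-=2\int_0^1t^{-k}\varphi_t^*f\,dt/t$ converges absolutely in
$L^p_{\rm loc}(U)$, and $\rho^{-a}\lambda_-\in L^p(\Omega_-)$ by \eqref{pm}.
The function
$$h=\lambda_+-\lambda_-=\lim_{t\to0}t^{-k}\varphi_t^*\lambda_+$$
satisfies $\varphi_t^*h=t^kh$. We show in Step 3 that $h$ is holomorphic on
$\Omega$ and lies in $L^p(K)$, where $K=X\cap\{1/2\leq\rho\leq1\}$. Granting
this, \eqref{pm} with $t=2^\nu$ shows that the $L^p$-norm of $\rho^\delta h$ on
$\Omega_+\cap\{2^{-\nu-1}\leq\rho\leq2^{-\nu}\}$ is
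$O(2^{-\nu(k+\delta+c)})$, which is summable. Hence $\lambda_-=\lambda_+-h$
solves the equation on $\Omega$, and $\rho^\delta\lambda_-$ is in $L^p$ on both
sets $\Omega_\pm\cap\Sigma_1$.

\emph{Step 3: The function $h$.}
Put $\theta_\nu=\chi(2^\nu|z|)$ and
$$h_\nu=2\int_0^\infty t^{-k}\varphi_t^*\iota(\lambda_+\dbar\theta_\nu)\,
\frac{dt}t=\int_0^\infty t^{-k}\varphi_t^*\lambda_+\,
\frac{\partial(\theta_\nu\circ\varphi_t)}{\partial t}\,dt.$$
At each point, the last integral is an average with respect to a probability
measure. Over a compact subset of $X\setminus\{0\}$, that measure is supported
in $2^{-\nu/a}\lesssim t\lesssim2^{-\nu/b}$. Hence $h_\nu\in L^p(K')$, where
$K'=X\cap\{1/4\leq\rho\leq2\}$. Also
$$|h_\nu-h|\leq2\int_0^{C2^{-\nu/b}}t^{-k}|\varphi_t^*f|\,\frac{dt}t
\longrightarrow0\qquad\hbox{in }L^p_{\rm loc}(U).$$
Integrating \eqref{radial} with $\alpha=\lambda_+\dbar\theta_\nu$ gives
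$$\dbar h_\nu=-2\int_0^\infty t^{-k}\varphi_t^*\gamma_\nu\,\frac{dt}t,
\qquad\gamma_\nu=\iota(\omega\wedge\dbar\theta_\nu).$$

Since $|\dbar\theta_\nu|\lesssim1/|z|$, we have
$|\gamma_\nu(\overline V)|\lesssim|\omega|\,|E\wedge V|/|z|$ for every tangent
vector $V$ of type $(1,0)$. In particular $|\gamma_\nu|\lesssim|\omega|$. If
$|V|_{\log}\leq1$, then $|V|\leq|z|$ and $|V|_0\leq1$. With the notation of
\eqref{ell}, it follows that
$$|E\wedge V|\lesssim\min(|z|^2,\ell_1\ell_2)\leq|z|\,(\ell_1\ell_2)^{1/2}.$$
By \eqref{ell} we also have
$(\ell_1\ell_2)^{2/p-1/2}(\ell_3\cdots\ell_d)^{2/p}\geq\rho^{A_*}$. Therefore
$$\rho^{A_*}|\gamma_\nu|_{\log}\lesssim\ell^{2/p}|\omega|,\qquad\hbox{and so}
\qquad\big\|\rho^{A_*}|\gamma_\nu|_{\log}\big\|_{p,0}\lesssim1.$$
Both $|\cdot|_{\log}$ and $dV_0$ are invariant. Taking into account the range
of $t$, we obtain, for some constant $C$,
$$\big\||\dbar h_\nu|_{\log}\big\|_{L^p(K')}\lesssim2^{\nu(k+A_*)/b},\qquad
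\|\dbar h_\nu\|_{L^p(K')}\lesssim2^{C\nu}.$$
Recall that $k+A_*<0$. By H\"older's inequality and Lemma~\ref{res} with
$\varepsilon$ small, the sequence $h_\nu$ is bounded in $L^p(K)$. So
$h\in L^p(K)$ by Fatou's lemma, and $h\in L^p_{\rm loc}(\Omega)$ by
homogeneity. The first of the two bounds, together with homogeneity, also shows
that $h$ is holomorphic outside a proper subvariety. Since $p>2$, it extends
holomorphically to $\Omega$.
\end{proof}

\section{Weighted Homogeneous Counterexamples}\label{s:sharp}

Fix $1\leq q<d$, $1\leq p\leq\infty$ and an integer $N\geq2$. If $p>2$, define
$r\in[2,\infty)$ by $1/r=1/2-1/p$. Fix an integer $e\geq2$ such that $e\geq p$
if $p<\infty$, and $e\geq2r$ if $p>2$. In this section $a$ and $b$ are positive
integers with
\begin{equation}\label{ab}
a<b\leq N(a-2),\qquad b\equiv1\pmod e.
\end{equation}
The exponents $A_*$ and $B$ are formed with these $a$ and $b$, although the
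largest weight will be $b+1$.

\begin{proposition}\label{example}
There is a constant $C_1$, depending only on $d,q,p,N$, with the following
property. Given \eqref{ab}, there are a weighted homogeneous variety $\Sigma$
of pure dimension $d$, whose weights take the values $a$, $b$ and $b+1$, and a
$\dbar$-closed form $\omega\in L^p_{0,q}(\Sigma^*)$ with compact support, such
that $\dbar\lambda=\omega$ has no solution with
$\rho^\delta\lambda\in L^p(\Sigma_R)$ if $R>0$ and $\delta<A_*-B-C_1$.
\end{proposition}

Theorem~\ref{sharp} follows at once. Take $N\geq\Lambda+1$, let $b\to\infty$
with $b\equiv1\pmod e$, and put $a=\lceil(b+1)/\Lambda\rceil$. Then \eqref{ab}
holds for large $b$, and $(A_*-B-C_1)/a\to\kappa_*(\Lambda-1)-1>\tau$.

The variety will be a branched cover of a monomial image of $\cc^d$. The
monomials are chosen so that the exponent $A_*$ is attained near one coordinate
axis, and $B$ elsewhere. The cover carries a holomorphic function whose
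degree we can prescribe. Below, the constants in $\lesssim$ and $\approx$ may
depend on $a$ and $b$. An \emph{exponent} written $O(1)$ is bounded in terms of
$d,q,p,N$ alone.

\begin{proof}[Proof of Proposition~\ref{example}]
\emph{Step 1: A cover of $\cc^d$.}
Write the points of $\cc^d$ as
$$x=(x',\xi),\qquad x'=(s,w,y)\in\cc\times\cc\times\cc^{q-1},\qquad
\xi\in\cc^{d-q-1}.$$
Put $k=\lceil-A_*\rceil$ and $C_0=2qN+1$. Then $k\leq qa$, with equality if
$p=\infty$. Define three Fermat polynomials:
\begin{gather*}
P_1=w^{e(b+C_0)}+\sum_ly_l^{e(b+C_0)},\qquad
P_2=s^{eqa}+w^{eqa}+\sum_ly_l^{eqa},\\
P_3=\sum_{i=1}^dx_i^{e(qa-k)}\qquad(P_3=1\hbox{ if }k=qa).
\end{gather*}
Let $P=P_1P_2P_3^{e-1}$, and let $em$ be its degree. Choose a generic
homogeneous polynomial $Q$ of degree $mb$. Away from the origin we then have
$Q\neq0$ on the $s$-axis and $Q^e\neq P^b$ on the $w$-axis. By Bertini's
theorem, $\{Q=0\}$ meets $\{P_i=0\}$ transversally wherever $dP_i\neq0$. Put
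$$Y=\{(x,\zeta)\in\cc^{d+1}:v^e=P(x)^b\},\qquad v=\zeta^m+Q(x).$$
The projection $Y\to\cc^d$ is finite. It is an unramified $em$-sheeted cover
where $G=P\,(P^b-Q^e)$ is nonzero. In particular the equation of $Y$ is
reduced. Its gradient vanishes on $Y\cap\{P=0\}$, so that set consists of
singular points. Hence
$$h=\frac{v}{P^{(b-1)/e}P_3},\qquad\hbox{with}\qquad h^e=\frac{P_1P_2}{P_3},$$
is holomorphic and has no zeros on the regular part of $Y$. We also note that
\begin{equation}\label{dzeta}
m\zeta^{m-1}d\zeta=dv-dQ,\qquad dv=\frac be\,\frac vP\,dP,\qquad
\Big|\frac vP\Big|=|P|^{b/e-1},
\end{equation}
where $b>e$.

For any nonconstant polynomial $H(x)$, the level sets of $H$ in $Y$ have
bounded degree. So they have uniformly bounded volume in a compact set
$K\subset Y$. By the coarea formula,
\begin{equation}\label{coarea}
\int_K\psi(H)\,|dH|_Y^2\,dV_Y\lesssim\int_{H(K)}\psi\,dV_\cc
\qquad\hbox{for all }\psi\geq0.
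\end{equation}
We deduce that
\begin{equation}\label{integrable}
1/|P_i|\ \hbox{ is integrable on $Y$ near every point over }\{dP_i\neq0\}.
\end{equation}
By \eqref{coarea}, it suffices to bound $|dP_i|_Y$ from below near such a point
with $P_i=0$. If $Q\neq0$ at the point, then $\zeta\neq0$, and the gradient of
$\zeta$ with respect to $x$ is bounded nearby by \eqref{dzeta}. If $Q=0$, then
$dQ$ and $dP_i$ are independent at the point, while $dv$ tends to $0$. So at
nearby points with $G\neq0$ there is a bounded vector $V\in\cc^d$ with
$dP_i(V)=1$ and $d\zeta(V)=0$. In both cases $|dP_i|_Y\gtrsim1$.

\emph{Step 2: The variety.}
Let $F(x)$ be the map whose components are all the monomials of degrees $b$
and $b+1$, together with the following monomials of degree $a$:
$$\begin{array}{ll}
s^{a-1}x_i,\ \ y_l^{a-1}x_i\quad(\hbox{all }i,l)&\hbox{if }p\leq2,\\[2pt]
s^a,\ \ s^{a-1}w,\ \ s^{a-1}\xi_l\quad(\hbox{all }l)&\hbox{if }p>2,\\[2pt]
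\hbox{and also }w^a,\ \ w^{a-1}s,\ \ w^{a-1}y_l\quad(\hbox{all }l)
&\hbox{if }p>2+2/q.
\end{array}$$
Let $\Sigma$ be the image of $Y$ under the finite map
$(x,\zeta)\mapsto(F(x),\zeta)$. It has pure dimension $d$. It is weighted
homogeneous if each monomial is weighted by its degree and $\zeta$ by $b$.
Since $x_i=x_l^bx_i/x_l^b$, the map is an isomorphism from $Y\setminus\{0\}$
onto $\Sigma\setminus\{0\}$. We identify these two spaces, and note that
$\rho\approx|x|$.

Put $g_F=|dF|^2$. Then $g=g_F+|d\zeta|^2$ and $g_F\gtrsim|x|^{2b-2}|dx|^2$.
Hence norms of forms for $g$ are at most those for $g_F$, and
$$dV\lesssim W\,dV_F,\qquad W=1+|x|^{2-2b}|\nabla_x\zeta|^2.$$
The function $W$ is invariant under the action. Let $dV_x$ be Lebesgue measure
pulled back from $\cc^d$. Then $W\,dV_x\approx dV_Y$ where $|x|\approx1$. By
\eqref{integrable}, the choice of $e$ and homogeneity,
\begin{equation}\label{shell}
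\big\||P_3|^{-1/e}\big\|_{L^p(t\leq|x|\leq2t,\;W\,dV_x)}\lesssim t^{k-qa+2d/p}.
\end{equation}
For $p=\infty$ this is trivial, since $P_3=1$.

\emph{Step 3: The form.}
Let $\mu=|sw|/(|s|^2+|w|^2)^{1/2}\approx\min(|s|,|w|)$, and define
$$\alpha=\frac{\chi(|s|/|w|^N)}{s\,w^{b+1}}\,
\bigwedge_{l=1}^{q-1}\frac{\dbar\chi(|y_l|/\mu)}{y_l},\qquad
\omega=\dbar\big[(1-\chi(|x|))\,h\,\alpha\big].$$
The form $\alpha$ extends smoothly by zero to the complement of $\{w=0,y=0\}$,
and that set lies in $\{P=0\}$. So $\omega$ is smooth and $\dbar$-closed on
$\Sigma^*$, and has compact support.

On the support of $\alpha$, for $|x|\leq2$, we have $|s|\geq|w|^N$ and
$|w|^N\lesssim\mu\approx|y_l|\lesssim|w|$. The coefficients of $\alpha$ and
$\dbar\alpha$ in the coordinates $x$ are therefore $\lesssim|w|^{-b-C_0}$,
while $|P_1|^{1/e}\lesssim|w|^{b+C_0}$. Thus the coefficients of $\omega$ are
$$\lesssim|x'|^{qa}\,|P_3|^{-1/e}.$$
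By \eqref{shell}, $\omega$ is in $L^p$ on $\{1\leq|x|\leq2\}$.

For $|x|<1$ we have $\omega=h\,\dbar\alpha$. This form involves only the
differentials $d\overline{x'}$, and on its support
\begin{equation}\label{supp}
|s|\approx|w|^N,\qquad|y|\lesssim|w|^N,\qquad|x'|\approx|w|.
\end{equation}
There, by \eqref{ab}, the monomials of degree $a$ divisible by $s^{a-1}$ or
$y_l^{a-1}$ have gradient $\lesssim|x|^{b-1}$. Consider a shell $|x|\approx t$
with $t\leq1$, and let $|\cdot|_F$ be the norm for $g_F$.

If $p\leq2+2/q$, then $A_*=b(2d/p-q)$, and $g_F\approx t^{2b-2}|dx|^2$ on the
support of $\omega$. Hence
$$|\omega|_F\,(dV_F/dV_x)^{1/p}\lesssim t^{qa+(b-1)(2d/p-q)}|P_3|^{-1/e}.$$
If $p>2+2/q$, put $\gamma=2(q+1)/p-q\in[-q,0)$. Then
$A_*=a\gamma+2(d-q-1)b/p$, and on the support of $\omega$
$$g_F\approx(|w|^{a-1}+t^{b-1})^2|dx'|^2+t^{2b-2}|d\xi|^2.$$
Hence
$$|\omega|_F\,(dV_F/dV_x)^{1/p}\lesssim
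|w|^{qa+(a-1)\gamma}\,t^{2(d-q-1)(b-1)/p}\,|P_3|^{-1/e}.$$
The exponent of $|w|$ is positive, so we may replace $|w|$ by $t$. In both
cases, \eqref{shell} bounds the $L^p$-norm of $\omega$ on the shell by a
constant times $t^{k+A_*+q}\leq t^q$. Summing over dyadic shells gives
$\omega\in L^p$.

\emph{Step 4: Dual forms.}
Choose a smooth positive function $\langle x'\rangle$ on
$\cc^{q+1}\setminus\{0\}$, positively homogeneous of degree one, which equals
$|s|$ near the $s$-axis and $|w|$ near the $w$-axis. Fix a small $\eta>0$. Let
$\Xi_t$ be the pull-back under $\xi\mapsto\xi/t$ of a smooth form of top degree
on $\cc^{d-q-1}$, with integral $1$ and support in $|\xi|\leq\eta$. If $d=q+1$,
put $\Xi_t=1$. For small $t>0$ let
$$\Theta_t=\begin{cases}
1-\chi\big(|(s,y)|/(\eta t)\big)&\hbox{if }p\leq2,\\
1-\big(1-\chi(|w|/t^{N+1})\big)\big(1-\chi(|y|/t^N)\big)&\hbox{if }p>2,
\end{cases}$$
where $|y|=0$ if $q=1$. Define the $(d,d-q)$-form
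$$\Psi_t=\frac{w^b}{h}\,\Theta_t\;ds\wedge dw\wedge dy_1\wedge\dots\wedge
dy_{q-1}\wedge\dbar\chi(\langle x'\rangle/t)\wedge\Xi_t.$$
It is supported where $|x|\approx|x'|\approx t$, away from $\{w=0,y=0\}$.

By \eqref{supp}, we have $\Theta_t=1$ and $\langle x'\rangle=|w|$ near the
support of $\omega\wedge\Psi_t$. The factor $h$ cancels in this product. Now
$\int_\cc\dbar\chi(|u|/c)\wedge du/u=2\pi i$ for every $c>0$. Integrating
first in $\xi$ and the $y_l$, then in $s$ and then in $w$, we get
\begin{equation}\label{pairing}
\int_{\Sigma^*}\omega\wedge\Psi_t=\pm\,em\,(2\pi i)^{q+1}.
\end{equation}

We claim that
\begin{equation}\label{small}
\|\dbar\Psi_t\|_{L^{p'}(\Sigma^*)}\lesssim t^{-k-B+O(1)}.
\end{equation}
Only the factor $\Theta_t$ is differentiated in $\dbar\Psi_t$. Suppose that
$g\approx\sum_iL_i^2|dx_i|^2$. Then the pointwise norm of
$dx_1\wedge\dots\wedge dx_d\wedge d\overline{x_J}$, multiplied by
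$(dV/dV_x)^{1/p'}$, is comparable to
\begin{equation}\label{weight}
(L_1\cdots L_d)^{-2/p}\prod_{i\notin J}L_i.
\end{equation}

Let $p\leq2$. For small $\eta$, the form $\Psi_t$ is supported over a closed
conic neighbourhood of the $w$-axis on which $G\neq0$ away from the origin.
There $|w^b/h|\approx t^{-k-C_0}$ and $|\nabla_x\zeta|\lesssim t^{b-1}$. On the
support of $\dbar\Psi_t$ we have $|(s,y)|\approx t$, so that
$g\approx t^{2a-2}|dx|^2$. The coefficients of $\dbar\Psi_t$ are
$\lesssim t^{-k+O(1)}$, and \eqref{weight} equals $t^{-B+O(1)}$. This proves
\eqref{small} in this case.

Let $p>2$. On the support of $\dbar\Psi_t$ we have
$$|w|\leq2t^{N+1},\qquad|y|\leq2t^N,\qquad|(w,y)|\geq t^{N+1}.$$
So this support lies over a small conic neighbourhood of the $s$-axis. There
$\langle x'\rangle=|s|$ and $|P_2/P_3|^{1/e}\approx t^k$. Also
$|\zeta|\approx t^b$, because $P=0$ and $Q\neq0$ on that axis, and so
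$|\nabla_x\zeta|\lesssim t^{b-1}$ by \eqref{dzeta}. The monomials divisible by
$w^{a-1}$ are negligible by \eqref{ab}. Consequently
$$g\approx t^{2a-2}\big(|ds|^2+|dw|^2+|d\xi|^2\big)+t^{2b-2}|dy|^2,$$
and
$$\Big|\frac{w^b}h\Big|\lesssim t^{-k+O(1)}\Big(\frac{|w|}{|(w,y)|}\Big)^bH_1,
\qquad H_1=\frac{|(w,y)|^{b+C_0}}{|P_1|^{1/e}}.$$
The function $H_1$ is homogeneous of degree zero. It is locally in
$L^{p'}(dV_x)$, since $p'<e$ and $dP_1\neq0$ for $(w,y)\neq0$.

There are two kinds of terms in $\dbar\Psi_t$. For the term containing
$\partial\Theta_t/\partial\overline w$, the indices outside $J$ are those of
$y$, and \eqref{weight} equals $t^{-B+O(1)}$. For a term containing
$\partial\Theta_t/\partial\overline{y_l}$, the quantity \eqref{weight} has an
additional factor $t^{a-b}$. But $|y|\geq t^N$ on the support of such a term,
so that $(|w|/|(w,y)|)^b\lesssim t^b$ absorbs this factor. This completes the
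proof of \eqref{small}.

\emph{Step 5: Conclusion.}
Suppose that $\dbar\lambda=\omega$ on $\Sigma_R$, with
$\rho^\delta\lambda\in L^p$. For small $t$ we have
\begin{equation}\label{stokes}
\int_{\Sigma^*}\omega\wedge\Psi_t=\pm\int_{\Sigma^*}\lambda\wedge\dbar\Psi_t.
\end{equation}
If $p\leq2$, this holds because $\Psi_t$ is a test form on $\Sigma_R$. If
$p>2$, we use the test forms $\chi(|G|/\varepsilon)\Psi_t$, with $t$ fixed. By
\eqref{coarea}, the forms $\dbar\chi(|G|/\varepsilon)$ are bounded in $L^2$ on
the support of $\Psi_t$, uniformly in $\varepsilon$. Moreover
$|\Psi_t|\lesssim|P_1P_2|^{-1/e}$, so $\Psi_t\in L^r$ by \eqref{integrable},
the Cauchy--Schwarz inequality and $e\geq2r$. Since $1/p+1/2+1/r=1$,
$$\Big|\int\lambda\wedge\dbar\chi(|G|/\varepsilon)\wedge\Psi_t\Big|
\lesssim\|\Psi_t\|_{L^r(|G|\leq2\varepsilon)}\longrightarrow0
\qquad(\varepsilon\to0).$$
The other terms converge by dominated convergence, which gives \eqref{stokes}.

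Finally, $-k>A_*-1$. From \eqref{pairing}, \eqref{small} and \eqref{stokes} we
obtain
$$1\lesssim t^{A_*-B-C_1-\delta}\,\|\rho^\delta\lambda\|_{L^p(\Sigma_R)}$$
for all small $t$, with $C_1$ depending only on $d,q,p,N$. This is impossible
if $\delta<A_*-B-C_1$.
\end{proof}

\end{document}
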